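\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\Ke}{{\mathcal K_\eps}}
\newcommand{\Ie}{{\mathcal I_\eps}}
\newcommand{\Dt}{{\mathcal D_T}}
\newcommand{\Eeps}{\mathscr E_\eps}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm dx}
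\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\W}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ssig}{\mathcal S_\sigma}
\newcommand{\vu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\vw}{\bm w}
\newcommand{\vz}{\bm z}
\newcommand{\vf}{\bm f}
\newcommand{\vg}{\bm g}
\newcommand{\vh}{\bm h}
\newcommand{\vr}{\bm r}
\newcommand{\vc}{\bm c}
\newcommand{\ve}{\bm e}
\newcommand{\vJ}{\bm J}
\newcommand{\vpsi}{\bm\psi}
\newcommand{\vxi}{\bm\xi}

\title{\Large\bfseries A short proof of critical homogenization for the
Navier--Stokes--Cahn--Hilliard system in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
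We consider the Navier--Stokes--Cahn--Hilliard (NSCH) system with phase-dependent viscosity and mobility in a three-dimensional domain with no-slip holes of size $\eps^3$ and spacing $\eps$. Pan and Wang proved that finite-energy weak solutions converge, along a subsequence, to a solution of the same system with the Brinkman term $\nu(\phi)\B\vu$. We give a simpler proof of their theorem, with the same hypotheses and conclusions. Around each hole we subtract the velocity from its local mean and truncate the result to a compactly supported solenoidal field. The pairing of this field with the exterior Stokes solution is exactly the Stokes drag, and the Sobolev--Poincar\'e inequality controls the effect of the variable viscosity. The argument needs no pointwise corrector estimates, no exterior pressure, no Hardy inequality and no smoothing of the viscosity. It also gives the limit with vanishing capillary coefficient.
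\end{abstract}
\noindent\textbf{Keywords.} Homogenization; Navier--Stokes--Cahn--Hilliard system; Brinkman law; Solenoidal truncation.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 76M50, 35Q30.

\section{Introduction}
This paper concerns the flow of a binary mixture of constant density past a periodic array of small obstacles. The obstacles have size of order $\eps^3$ and spacing of order $\eps$, and they lie in a bounded domain $\Omega\subset\R^3$ or in the torus. In the remaining region $\Oe$, the velocity $\vu_\eps$, pressure $p_\eps$, phase field $\phi_\eps$ and chemical potential $\mu_\eps$ solve
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
\partial_t\vu_\eps+\Div(\vu_\eps\otimes\vu_\eps)-\Div(2\nu(\phi_\eps)D\vu_\eps)+\nabla p_\eps
 &=\vf_\eps-\lambda_\eps\phi_\eps\nabla\mu_\eps,\\
\Div\vu_\eps&=0,\\
\partial_t\phi_\eps+\Div(\phi_\eps\vu_\eps)&=\Div(m(\phi_\eps)\nabla\mu_\eps),\\
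\mu_\eps&=-\Delta\phi_\eps+F'(\phi_\eps).
\end{aligned}\right.
\end{equation}
Here $D$ is the symmetric gradient, $\nu$ the viscosity, $m$ the mobility, $F$ a double-well potential, $\lambda_\eps>0$ the capillary coefficient and $\vf_\eps$ a force. On $\partial\Oe$ the velocity and the normal derivatives of $\phi_\eps$ and $\mu_\eps$ vanish.

At this size the obstacles exert a total drag of order one. For constant viscosity, the resulting Brinkman law was derived by Brillard \cite{Brillard} and Allaire \cite{Allaire}, after the scalar theory of Cioranescu and Murat \cite{CM}. The evolutionary problem is treated in \cite{FNN}, and a two-scale approach is given in \cite{CCL}. Temperature-dependent viscosities appear in \cite{FLS}, where the temperature is uniformly H\"older continuous, and in \cite{PWthermal}, where the flow is compared with a regular effective solution. For the NSCH system with smaller holes, which leave no drag in the limit, see \cite{LPW,CDM}.

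The critical case of \eqref{eq:micro} was settled by Pan and Wang \cite{PW}, and we know of no proof other than theirs. The difficulty is that a fixed amount of viscous energy concentrates near the holes, while $\nu(\phi_\eps)$ is controlled only in $L^2(0,T;H^1)\cap L^\infty$. Their solution \cite[Section~4]{PW} has three stages. First, two families of correctors are built and estimated pointwise, using $W^{3,p}$ bounds for a Bogovski\u{\i} operator and the decay of the exterior Stokes velocity and pressure. Second, the force generated by the correctors in a cutoff shell is computed, which gives the limit for smooth viscosities. Third, Sobolev viscosities are reached by mollification and a cellwise Hardy inequality.

\paragraph{Key ideas and difficulties.}
We replace these three stages by one identity, \eqref{eq:key}, obtained by truncating the solution as well as the test field. Let $\vw$ be solenoidal and zero on a hole of size $a$, and let $\bar{\vw}$ be its mean over a ball around the hole. A solenoidal truncation of $\bar{\vw}-\vw$ has compact support and is constant on the hole. By the weak form of the exterior Stokes problem, its viscous pairing with the exterior solution of boundary value $\vxi$ is exactly $a\M\bar{\vw}\cdot\vxi$, where $\M$ is the capacity matrix.

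Replacing a weight $b$ by its mean in this pairing costs only the $L^2$ norm of $\nabla b$ on the ball, because the $L^3$ norm of the gradient of the exterior solution is scale invariant. We give the balls a radius of order $\eps^2$. They are then large enough to contain almost all the energy of the exterior solutions. Their total volume tends to zero, so they carry a vanishing part of the Dirichlet energy of the viscosity.

The remaining steps follow \cite{PW} in shortened form and are proved here in full. In particular, the scalar extension, the test $\phi_\eps-\phi$ for the phase gradient, compactness through corrected test fields, the passage from the viscous pairing to the dissipation bound, and the pressure primitive are taken from there. Solenoidal truncation is classical \cite[Chapter~III]{Galdi}. Modifying the unknown near each hole in order to compare it with a capacity problem is the idea of the joining lemma of Ansini and Braides \cite{AB}. For constant viscosity, Hillairet \cite{Hillairet} and Carrapatoso and Hillairet \cite[Section~4]{CH} use a solenoidal truncation of the velocity minus a local mean to estimate a boundary error. Our contribution is to combine these devices into the weighted estimate of Lemma~\ref{lem:key}, which applies directly to bounded $H^1$ coefficients.

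\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} contains the setting and the statements. Section~\ref{sec:phase} gives the uniform bounds and the convergence of the phase. The new argument is in Section~\ref{sec:capacity}. The main theorem is proved in Section~\ref{sec:limit}, and Section~\ref{sec:vanishing} treats $\lambda_\eps\to0$.

\section{Preliminaries and main results}\label{sec:prelim}
\subsection{Geometry and function spaces}
Let $\Omega$ be a bounded connected $C^3$ domain in $\R^3$ or the torus $\T=\R^3/\mathbb Z^3$. Fix $T,\beta>0$ and put $\Dt=(0,T)\times\Omega$. We write $(z)_G$ for the mean of $z$ over $G$, $(\cdot,\cdot)_G$ for the $L^2(G)$ product, and $L^2_0(G)$ for the mean-zero subspace of $L^2(G)$. The symbols $L^p_tL^q_x$ and $L^p_tH^1_x$ refer to $(0,T)$ and $\Omega$. The parameter $\eps$ is small and tends to zero along a sequence. Constants $C$ do not depend on $\eps$ or on the cell, and $C_{\vpsi}$ may depend on a test field $\vpsi$.

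The reference obstacle $K\subset B(0,1/8)$ is the closure of a $C^3$ domain containing $0$, and $\R^3\setminus K$ is connected. Put $a=\beta\eps^3$. Put $\ell=\eps$ in a bounded domain and $\ell=\lceil1/\eps\rceil^{-1}$ on the torus. The cells are $Q_k=x_k+\ell(-1/2,1/2)^3$ with $x_k=\ell k$. The index $k$ runs over $\Ie=\{k\in\mathbb Z^3:\overline{Q_k}\subset\Omega\}$ in a bounded domain and over $\Ie=\{0,\dots,\ell^{-1}-1\}^3$ on the torus. In the latter case, computations within one cell are made in $\R^3$. Set
\[
K_k=x_k+aK,\qquad \Ke=\bigcup_kK_k,\qquad \Oe=\Omega\setminus\Ke,\qquad \chi_\eps=\mathbf 1_\Oe .
\]
We also introduce an intermediate radius and the corresponding balls,
\[
\rho=\ell^2,\qquad B_k=B(x_k,4\rho),\qquad \omega_\eps=\bigcup_kB_k .
\]
For small $\eps$ we have $a<\rho$ and $\overline{B_k}\subset Q_k$. Moreover,
\begin{equation}\label{eq:geometry}
a/\ell^3\to\beta,\qquad \#\Ie\le C\ell^{-3},\qquad |\Ke|\le|\omega_\eps|\le C\ell^3,\qquad
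\Big|\Omega\setminus\bigcup_kQ_k\Big|\le C\ell .
\end{equation}

Let $\W$ be $H^1_0(\Omega;\R^3)$ in a bounded domain and $H^1(\T;\R^3)$ on the torus. Define
\[
\cV=\{\vv\in\W:\Div\vv=0\},\qquad \cV_\eps=\{\vv\in\cV:\vv=0\text{ a.e. in }\Ke\},
\]
and let $\cH$ and $\cH_\eps$ be their closures in $L^2$. Velocities and forces on $\Oe$ are always extended by zero, so $\cV_\eps$ is the usual solenoidal no-slip space on $\Oe$. Let $\Ssig$ be the space of smooth solenoidal fields, compactly supported in a bounded domain and periodic on the torus. It is dense in $\cV$, and hence in $\cH$ (see \cite[Section~III.4]{Galdi}; on the torus use Fourier series).

Two classical results will be used repeatedly. The Sobolev--Poincar\'e inequality
\begin{equation}\label{eq:SP}
\|z-(z)_G\|_{L^6(G)}\le C\|\nabla z\|_{L^2(G)}
\end{equation}
holds with one constant for all balls and cubes $G\subset\R^3$. By Bogovski\u{\i}'s theorem \cite[Section~III.3]{Galdi}, on a bounded Lipschitz domain $G$ the divergence has a bounded linear right inverse $\mathfrak B_G:L^2_0(G)\to H^1_0(G;\R^3)$. By scaling, the constant in $\|\nabla\mathfrak B_Gg\|_2\le C\|g\|_2$ can be taken the same for all translates and dilates of $G$. On the torus we use the right inverse $\mathfrak B_\Omega=\nabla\Delta^{-1}:L^2_0(\Omega)\to\W$.

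\subsection{Constitutive assumptions}
We assume, with positive constants $\nu_*,\nu^*,m_*,m^*$, that
\begin{equation}\label{eq:constitutive}
\begin{gathered}
F(s)=\tfrac14(s^2-1)^2,\qquad \nu\in C^1(\R),\quad \nu'\in L^\infty(\R),\quad \nu_*\le\nu\le\nu^*,\\
m\text{ is Lipschitz on }\R,\qquad m_*\le m\le m^*.
\end{gathered}
\end{equation}
The energy on a set $G$ is
\[
\cE_{G,\lambda}(\vu,\phi)=\int_G\Big(\tfrac12|\vu|^2+\tfrac\lambda2|\nabla\phi|^2+\lambda F(\phi)\Big)\dx .
\]

\subsection{The scalar extension operator}
Let $U=B(0,1/2)\setminus K$, a connected Lipschitz domain. Fix any bounded linear extension operator $\mathfrak T:H^1(U)\to H^1(B(0,1/2))$ and put $\mathfrak Ew=\mathfrak T(w-(w)_U)+(w)_U$. For $z\in H^1(\Oe)$, define $\Eeps z\in H^1(\Omega)$ by
\[
\Eeps z=z\ \text{ in }\Oe,\qquad (\Eeps z)(x_k+ay)=\mathfrak E[z(x_k+a\,\cdot)](y)\ \text{ for }y\in K .
\]

\begin{lemma}[Extension bounds]\label{lem:extension}
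For all $z\in H^1(\Oe)$,
\begin{equation}\label{eq:extension}
\|\nabla\Eeps z\|_{L^2(\Ke)}\le C\|\nabla z\|_{L^2(\omega_\eps\cap\Oe)},\qquad
\|\Eeps z\|_{H^1(\Omega)}\le C\|z\|_{H^1(\Oe)} .
\end{equation}
In particular, $\|z\|_{L^6(\Oe)}\le C\|z\|_{H^1(\Oe)}$.
\end{lemma}
\begin{proof}
We have $\|\mathfrak Ew\|_{L^2(K)}\le C\|w\|_{H^1(U)}$, and Poincar\'e's inequality on $U$ gives $\|\nabla\mathfrak Ew\|_{L^2(K)}\le C\|\nabla w\|_{L^2(U)}$. Rescale these inequalities by $a\le1$, square them, and sum over the disjoint sets $x_k+aU\subset\omega_\eps\cap\Oe$. The last assertion follows from the Sobolev inequality on $\Omega$.
\end{proof}

\subsection{Finite-energy weak solutions}
One definition serves for both the microscopic and the effective problem. Let $(G,\cV_G,\cH_G)$ be $(\Oe,\cV_\eps,\cH_\eps)$ or $(\Omega,\cV,\cH)$. The data are a constant $3\times3$ matrix $\mathbf R$, a number $\lambda>0$, and $\vu^0\in\cH_G$, $\phi^0\in H^1(G)$, $\vf\in L^2((0,T)\times G;\R^3)$. Given $(\vu,\phi,\mu)$, we write
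\begin{equation}\label{eq:LJ}
\begin{aligned}
\langle\cL,\vpsi\rangle&=\int_G\Big((\vu\otimes\vu):\nabla\vpsi-2\nu(\phi)D\vu:D\vpsi
 +\big(\vf-\nu(\phi)\mathbf R\vu-\lambda\phi\nabla\mu\big)\cdot\vpsi\Big)\dx,\\
\vJ&=\phi\vu-m(\phi)\nabla\mu .
\end{aligned}
\end{equation}

\begin{definition}[Finite-energy weak solution]\label{def:weak}
A finite-energy weak solution is a triple
\begin{gather*}
\vu\in L^\infty(0,T;\cH_G)\cap L^2(0,T;\cV_G)\cap C_w([0,T];\cH_G),\\
\phi\in L^\infty(0,T;H^1(G))\cap C([0,T];L^2(G)),\qquad \mu\in L^2(0,T;H^1(G))
\end{gather*}
with the following properties. For all $t\in[0,T]$, $\vpsi\in\cV_G$, $\zeta\in H^1(G)$ and $\eta\in L^2(0,T;H^1(G))$,
\begin{gather}
(\vu(t)-\vu^0,\vpsi)_G=\int_0^t\langle\cL,\vpsi\rangle\ds,\qquad
(\phi(t)-\phi^0,\zeta)_G=\int_0^t(\vJ,\nabla\zeta)_G\ds,\label{eq:evolution}\\
\int_0^T\!\!\int_G\nabla\phi\cdot\nabla\eta\dx\dt=\int_0^T\!\!\int_G(\mu-F'(\phi))\eta\dx\dt.\label{eq:chemical}
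\end{gather}
For almost every $t\in(0,T)$,
\begin{multline}\label{eq:energy}
\cE_{G,\lambda}(\vu(t),\phi(t))+\int_0^t\!\!\int_G\big(2\nu(\phi)|D\vu|^2+\nu(\phi)\mathbf R\vu\cdot\vu+\lambda m(\phi)|\nabla\mu|^2\big)\dx\ds\\
\le\cE_{G,\lambda}(\vu^0,\phi^0)+\int_0^t(\vf,\vu)_G\ds .
\end{multline}
A \emph{microscopic solution} is such a triple for $G=\Oe$, $\mathbf R=0$ and data $\lambda_\eps,\vu^0_\eps,\phi^0_\eps,\vf_\eps$.
\end{definition}

The inequalities of H\"older and Sobolev give, with all norms taken on $G$,
\begin{equation}\label{eq:flux}
\begin{aligned}
|\langle\cL,\vpsi\rangle|&\le C\big(\|\vu\|_2^{1/2}\|\vu\|_{H^1}^{3/2}+\|\vu\|_{H^1}+\|\vf\|_2+\lambda\|\phi\|_{H^1}\|\nabla\mu\|_2\big)\|\vpsi\|_{H^1},\\
\|\vJ\|_2&\le C\big(\|\phi\|_{H^1}\|\vu\|_{H^1}+\|\nabla\mu\|_2\big).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:extension}, $C$ is independent of $\eps$. The first right-hand side lies in $L^{4/3}(0,T)$ and the second in $L^2(0,T)$.

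\begin{remark}
Definition~\ref{def:weak} is equivalent to the definitions in \cite{PW}. Indeed, \eqref{eq:evolution} and \eqref{eq:flux} show that the initial values are attained and that
\[
\partial_t\vu=\cL\in L^{4/3}(0,T;\cV_G'),\qquad \partial_t\phi\in L^2(0,T;H^1(G)').
\]
Integration by parts in time then gives the identities required there, whose tests lie in $C^1([0,T];\cV_G)$ and $C^1([0,T];H^1(G))$ and vanish at $T$. Conversely, product tests and continuity in time give \eqref{eq:evolution}. The no-slip or periodic conditions are contained in the spaces. The Neumann conditions are expressed by leaving the traces of $\zeta$ and $\eta$ free.
\end{remark}

\subsection{Stokes capacity and the coupled limit}
For $\vxi\in\R^3$, let $\vh^{\vxi}$ be the finite-energy Stokes velocity in $\R^3\setminus K$ that equals $\vxi$ on $\partial K$ and vanishes at infinity. We extend it by $\vxi$ in $K$. We need only the following classical facts \cite[Sections~V.1--V.3]{Galdi}. The field $\vh^{\vxi}$ is solenoidal in $\R^3$ and linear in $\vxi$, it satisfies
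\[
\vh^{\vxi}\in L^6(\R^3),\qquad \nabla\vh^{\vxi}\in L^2(\R^3)\cap L^3(\R^3)
\]
(the gradient is in fact bounded), and
\begin{equation}\label{eq:exterior}
\int_{\R^3}2D\vv:D\vh^{\vxi}\dy=0
\end{equation}
for every compactly supported solenoidal $\vv\in H^1(\R^3;\R^3)$ that vanishes on $K$. The symmetric matrices $\M$ and $\B$ are defined by
\begin{equation}\label{eq:capacity}
\M\vc\cdot\vxi=\int_{\R^3}2D\vh^{\vc}:D\vh^{\vxi}\dy\quad(\vc,\vxi\in\R^3),\qquad \B=\beta\M .
\end{equation}
The effective system is
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
\partial_t\vu+\Div(\vu\otimes\vu)-\Div(2\nu(\phi)D\vu)+\nu(\phi)\B\vu+\nabla p&=\vf-\lambda\phi\nabla\mu,\\
\Div\vu&=0,\\
\partial_t\phi+\Div(\phi\vu)&=\Div(m(\phi)\nabla\mu),\\
\mu&=-\Delta\phi+F'(\phi).
\end{aligned}\right.
\end{equation}
Its finite-energy weak solutions are those of Definition~\ref{def:weak} with $G=\Omega$ and $\mathbf R=\B$. On the data we assume
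\begin{equation}\label{eq:data}
\vu^0_\eps\to\vu^0\ \text{in }\cH,\qquad \Eeps\phi^0_\eps\to\phi^0\ \text{in }H^1(\Omega),\qquad \vf_\eps\to\vf\ \text{in }L^2(\Dt).
\end{equation}

\begin{theorem}[Critical NSCH homogenization; {\cite[Theorem~2.5]{PW}}]\label{thm:main}
Assume \eqref{eq:constitutive}, \eqref{eq:data} and $\lambda_\eps\to\lambda\in(0,\infty)$. Every sequence $(\vu_\eps,\phi_\eps,\mu_\eps)$ of microscopic solutions has a subsequence along which
\begin{equation}\label{eq:convu}
\begin{gathered}
\vu_\eps\to\vu\quad\text{weakly-$*$ in }L^\infty(0,T;\cH),\text{ weakly in }L^2(0,T;\cV),\text{ strongly in }L^2(\Dt),\\
\sup_{t\in[0,T]}|(\vu_\eps(t)-\vu(t),\vz)_\Omega|\to0\quad\text{for every }\vz\in\cH,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:convphi}
\begin{gathered}
\Eeps\phi_\eps\to\phi\quad\text{weakly-$*$ in }L^\infty_tH^1_x,\text{ strongly in }L^2_tH^1_x\cap C([0,T];L^2(\Omega)),\\
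\Eeps\mu_\eps\weak\mu\quad\text{in }L^2_tH^1_x,\qquad
\nu(\Eeps\phi_\eps)\to\nu(\phi)\quad\text{strongly in }L^2_tH^1_x .
\end{gathered}
\end{equation}
The triple $(\vu,\phi,\mu)$ is a finite-energy weak solution of \eqref{eq:limit} with data $\lambda,\vu^0,\phi^0,\vf$, and $\int_\Omega\phi(t)\dx=\int_\Omega\phi^0\dx$ for all $t$. There is $P\in L^\infty(0,T;L^2_0(\Omega))$ such that \eqref{eq:limit} holds in distributions with $p=\partial_tP$.
\end{theorem}

Microscopic solutions exist by \cite[Appendix~A]{PW}; the proof below does not use this fact.

\subsection{A vanishing-capillarity limit}
\begin{theorem}[Unsteady Stokes--Brinkman limit; {\cite[Theorem~2.8]{PW}}]\label{thm:vanishing}
Assume \eqref{eq:constitutive} and $\lambda_\eps\to0$. For microscopic solutions, set $(\vv_\eps,\vv^0_\eps,\vg_\eps)=\lambda_\eps^{-1/2}(\vu_\eps,\vu^0_\eps,\vf_\eps)$, and suppose that \eqref{eq:data} holds with $\vv,\vg$ in place of $\vu,\vf$. Then the conclusions of Theorem~\ref{thm:main} hold for $(\vv_\eps,\phi_\eps,\mu_\eps)$ with $\lambda=1$, once the terms $\vv\otimes\vv$, $\phi\nabla\mu$ and $\phi\vv$ are deleted from \eqref{eq:LJ} and \eqref{eq:limit}. In addition, $\partial_t\vv\in L^2(0,T;\cV')$, $\vv\in C([0,T];\cH)$, and $\vu_\eps\to0$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$.
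\end{theorem}

\section{Uniform estimates and compactness of the phase}\label{sec:phase}
We work under the assumptions of Theorem~\ref{thm:main}. From now on $\phi_\eps$, $\mu_\eps$ and $\phi_\eps^0$ also denote their extensions by $\Eeps$.

We shall use the following \emph{multiplier rule}. If $c_\eps$ is uniformly bounded and $c_\eps\to c$ in measure, then $g_\eps\to g$ in $L^q$, $q<\infty$, implies $c_\eps g_\eps\to cg$ in $L^q$, and $g_\eps\weak g$ in $L^2$ implies $c_\eps g_\eps\weak cg$ in $L^2$. The first statement is dominated convergence, and the second follows by duality. The rule applies in particular to $\chi_\eps\to1$.

\subsection{Energy estimates and compactness in time}
By \eqref{eq:data} and $H^1\subset L^4$, the initial energy densities converge in $L^1(\Omega)$. Hence
\begin{equation}\label{eq:initial}
\cE_{\Oe,\lambda_\eps}(\vu^0_\eps,\phi^0_\eps)\to\cE_{\Omega,\lambda}(\vu^0,\phi^0).
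\end{equation}
The energy inequality now gives $\|\vu_\eps\|^2_{L^\infty_tL^2_x}\le C+C\|\vu_\eps\|_{L^\infty_tL^2_x}$, so its right-hand side is uniformly bounded. We have $2\|D\vv\|_2^2=\|\nabla\vv\|_2^2$ on $\cV$ and $s^2\le C(1+F(s))$. With \eqref{eq:extension}, this bounds $\vu_\eps$ in $L^2_tH^1_x$, $\phi_\eps$ in $L^\infty_tH^1_x$ and $\nabla\mu_\eps$ in $L^2(\Dt)$. Since $F'$ is cubic, $F'(\phi_\eps)$ is bounded in $L^\infty_tL^2_x$.

Tests independent of $x$ in \eqref{eq:chemical} show that $(\mu_\eps)_\Oe=(F'(\phi_\eps))_\Oe$, which is bounded. Poincar\'e's inequality on $\Omega$ gives
\[
|(\mu_\eps)_\Oe-(\mu_\eps)_\Omega|\le C\|\mu_\eps-(\mu_\eps)_\Omega\|_2\le C\|\nabla\mu_\eps\|_2 .
\]
Altogether,
\begin{equation}\label{eq:bounds}
\|\vu_\eps\|_{L^\infty_tL^2_x}+\|\vu_\eps\|_{L^2_tH^1_x}+\|\phi_\eps\|_{L^\infty_tH^1_x}
+\|F'(\phi_\eps)\|_{L^\infty_tL^2_x}+\|\mu_\eps\|_{L^2_tH^1_x}\le C .
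\end{equation}

The next lemma will be applied to both the phase and the velocity. It is a variant of the Aubin--Lions--Simon lemma \cite{Simon} and isolates the argument of \cite[Lemmas~3.1 and~5.1]{PW}.

\begin{lemma}[Compactness with varying tests]\label{lem:compact}
Let $X$ be a closed subspace of $L^2(\Omega;\R^d)$, let $q\in\{2,\infty\}$, and let $z_\eps\in C_w([0,T];X)$ be bounded in $L^\infty_tL^2_x\cap L^q_tH^1_x$. Suppose that for each $\xi$ in a dense subset of $X$ there are $\xi_\eps\to\xi$ in $L^2(\Omega)$ such that $t\mapsto(z_\eps(t),\xi_\eps)_\Omega$ is bounded in $W^{1,4/3}(0,T)$. Then there is $z\in C_w([0,T];X)$ such that, along a subsequence,
\[
\sup_{t\in[0,T]}|(z_\eps(t)-z(t),\xi)_\Omega|\to0\ \text{ for all }\xi\in X,\qquad z_\eps\to z\ \text{ in }L^q_tL^2_x .
\]
\end{lemma}
\begin{proof}
By weak continuity, $\|z_\eps(t)\|_2\le C$ for every $t$. The functions $(z_\eps,\xi_\eps)_\Omega$ are bounded and equicontinuous, and they differ from $(z_\eps,\xi)_\Omega$ by at most $C\|\xi_\eps-\xi\|_2$. By the Arzel\`a--Ascoli theorem, along a diagonal subsequence $(z_\eps,\xi)_\Omega$ converges uniformly for a countable dense set of $\xi$, and hence for all $\xi\in X$. The limits define $z\in C_w([0,T];X)$, which inherits the bounds of $z_\eps$.

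Let $\mathcal P_N$ be the projection onto the span of the first $N$ vectors of an orthonormal basis of $X$. Then $\mathcal P_N(z_\eps-z)\to0$ uniformly in time. By Rellich's theorem there are $\gamma_N\to0$ such that $\|v-\mathcal P_Nv\|_2\le\gamma_N\|v\|_{H^1}$ on $X\cap H^1$. Thus $\limsup_\eps\|z_\eps-z\|_{L^q_tL^2_x}\le C\gamma_N$ for every $N$.
\end{proof}

\subsection{Strong convergence of the phase gradients}
\begin{proposition}[Convergence of the scalar fields]\label{prop:phase}
Along a subsequence, \eqref{eq:convphi} holds and $F'(\phi_\eps)\to F'(\phi)$ in $L^2(\Dt)$.
\end{proposition}
\begin{proof}
A function of time that is bounded in $H^1(\Oe)$ and continuous in $L^2(\Oe)$ is weakly continuous in $H^1(\Oe)$. The extended phase is therefore weakly continuous in $H^1(\Omega)$, and so continuous in $L^2(\Omega)$. Apply Lemma~\ref{lem:compact} with $X=L^2(\Omega)$, $q=\infty$ and $\xi_\eps=\chi_\eps\zeta$ for $\zeta\in H^1(\Omega)$. Its hypothesis follows from \eqref{eq:evolution}, \eqref{eq:flux} and \eqref{eq:bounds}. We obtain $\phi_\eps\to\phi$ in $C([0,T];L^2(\Omega))$. After a further extraction, \eqref{eq:bounds} gives the weak convergences in \eqref{eq:convphi}.

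Put $d_\eps=\phi_\eps-\phi$ and take $\eta=d_\eps|_\Oe$ in \eqref{eq:chemical}. Then
\[
\int_\Dt\chi_\eps|\nabla d_\eps|^2\dx\dt
=\int_\Dt\chi_\eps(\mu_\eps-F'(\phi_\eps))d_\eps\dx\dt-\int_\Dt\chi_\eps\nabla\phi\cdot\nabla d_\eps\dx\dt\to0,
\]
because $d_\eps\to0$, $\nabla d_\eps\weak0$ and $\chi_\eps\nabla\phi\to\nabla\phi$ in $L^2(\Dt)$. Inside the holes, \eqref{eq:extension} applied to $\phi_\eps$ and $|\omega_\eps|\to0$ give
\[
\|\nabla d_\eps\|_{L^2((0,T)\times\Ke)}\le C\|\chi_\eps\nabla d_\eps\|_{L^2(\Dt)}+C\|\nabla\phi\|_{L^2((0,T)\times\omega_\eps)}\to0 .
\]
Thus $\phi_\eps\to\phi$ in $L^2_tH^1_x$. Since $\nu$ is Lipschitz, $\nu(\phi_\eps)\to\nu(\phi)$ in $L^2(\Dt)$. The gradients $\nu'(\phi_\eps)\nabla\phi_\eps$ converge in $L^2(\Dt)$ by the multiplier rule. Finally, the $L^\infty_tL^6_x$ bound gives $\|F'(\phi_\eps)-F'(\phi)\|_{L^2(\Dt)}\le C\|d_\eps\|_{L^2_tL^6_x}\to0$.
\end{proof}

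\section{Solenoidal truncation and weighted capacity}\label{sec:capacity}
This section does not use the NSCH system. We write $\bar z_k=(z)_{B_k}$ for the mean of a scalar or vector field over $B_k$.

\subsection{Truncation and the drag identity}
\begin{lemma}[Solenoidal truncation]\label{lem:truncation}
Let $\vv\in H^1(B(x_0,2r);\R^3)$ be solenoidal and let $A=\{r<|x-x_0|<2r\}$. There is a solenoidal field $\cT_{x_0,r}\vv\in H^1(\R^3;\R^3)$ that equals $\vv$ in $B(x_0,r)$, vanishes outside $B(x_0,2r)$, and satisfies
\begin{equation}\label{eq:truncation}
\|\nabla\cT_{x_0,r}\vv\|_{L^2(A)}\le C\big(\|\nabla\vv\|_{L^2(A)}+\|\vv\|_{L^6(A)}\big)
\end{equation}
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Choose $\vartheta\in C_c^\infty(B(x_0,2r);[0,1])$ with $\vartheta=1$ on $B(x_0,r)$ and $|\nabla\vartheta|\le C/r$. The function $\nabla\vartheta\cdot\vv=\Div(\vartheta\vv)$ vanishes outside $A$ and has integral zero. Set
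\[
\cT_{x_0,r}\vv=\vartheta\vv-\mathfrak B_A(\nabla\vartheta\cdot\vv),
\]
with both terms extended by zero. The estimate follows from H\"older's inequality, since $\|\nabla\vartheta\|_3\le C$.
\end{proof}

We measure the tails of the exterior solutions by
\[
\tau(R)=\sum_{i=1}^3\big(\|\nabla\vh^{\ve_i}\|_{L^2(|y|>R)}+\|\vh^{\ve_i}\|_{L^6(|y|>R)}\big),
\]
where $\ve_1,\ve_2,\ve_3$ is the standard basis. Clearly $\tau(R)\to0$ as $R\to\infty$.

\begin{lemma}[Drag identity]\label{lem:drag}
Let $\vv\in H^1(\R^3;\R^3)$ be solenoidal, compactly supported, and equal to a constant $\vc$ on $K$. Then
\[
\int_{\R^3}2D\vv:D\vh^{\vxi}\dy=\M\vc\cdot\vxi\qquad\text{for all }\vxi\in\R^3 .
\]
\end{lemma}
\begin{proof}
For $R\ge1$ the field $\vv-\cT_{0,R}\vh^{\vc}$ is admissible in \eqref{eq:exterior}. By \eqref{eq:truncation}, $\|\nabla(\cT_{0,R}\vh^{\vc}-\vh^{\vc})\|_2\le C|\vc|\tau(R)$. Let $R\to\infty$ and use \eqref{eq:capacity}.
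\end{proof}

\subsection{Corrected test fields}
For $\vpsi\in\Ssig$, define
\begin{equation}\label{eq:corrector}
\vh_k(x)=\vh^{\bar{\vpsi}_k}\Big(\frac{x-x_k}a\Big),\qquad
\vr_k=\cT_{x_k,\rho}\big(\vh_k+\vpsi-\bar{\vpsi}_k\big),\qquad
\vpsi_\eps=\vpsi-\sum_k\vr_k .
\end{equation}
A change of variables gives
\begin{equation}\label{eq:scaling}
\|\nabla\vh_k\|_{L^2(\R^3)}\le C_{\vpsi}\sqrt a,\qquad \|\nabla\vh_k\|_{L^3(\R^3)}\le C_{\vpsi} .
\end{equation}
Put $\delta_\eps=\tau(\rho/a)+(\rho^3/a)^{1/2}$. Since $\rho/a\to\infty$ and $\rho^3/a\to0$, we have $\delta_\eps\to0$.

\begin{lemma}[Corrected test bounds]\label{lem:corrector}
The fields in \eqref{eq:corrector} satisfy
\begin{equation}\label{eq:close}
\|\nabla(\vr_k-\vh_k)\|_{L^2(\R^3)}\le C_{\vpsi}\sqrt a\,\delta_\eps .
\end{equation}
Moreover, $\vpsi_\eps\in\cV_\eps$, and $\vpsi_\eps\to\vpsi$ strongly in $L^6(\Omega)$ and weakly in $H^1(\Omega)$.
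\end{lemma}
\begin{proof}
In $B(x_k,\rho)$ we have $\vr_k-\vh_k=\vpsi-\bar{\vpsi}_k$. Outside this ball we estimate $\vr_k$ and $\vh_k$ separately, the former by \eqref{eq:truncation}. The left-hand side of \eqref{eq:close} is therefore at most
\[
C\big(\|\nabla\vh_k\|_{L^2(|x-x_k|>\rho)}+\|\vh_k\|_{L^6(|x-x_k|>\rho)}\big)
+C\big(\|\nabla\vpsi\|_{L^2(B_k)}+\|\vpsi-\bar{\vpsi}_k\|_{L^6(B_k)}\big).
\]
The first bracket is at most $C_{\vpsi}\sqrt a\,\tau(\rho/a)$ by scaling. The second is at most $C_{\vpsi}\rho^{3/2}$ by \eqref{eq:SP}. This proves \eqref{eq:close}.

Each $\vr_k$ is solenoidal, has compact support in $B_k$, and equals $\vpsi$ on $K_k$. Hence $\vpsi_\eps\in\cV_\eps$. The Sobolev inequality, \eqref{eq:scaling} and \eqref{eq:close} give $\|\vr_k\|_6\le C\|\nabla\vr_k\|_2\le C_{\vpsi}\sqrt a$. The supports are disjoint and $a\,\#\Ie\le C$, so
\[
\|\nabla(\vpsi_\eps-\vpsi)\|_2^2\le C_{\vpsi},\qquad \|\vpsi_\eps-\vpsi\|_6^6\le C_{\vpsi}a^2\to0 .\qedhere
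\]
\end{proof}

\subsection{The weighted estimate}
The next lemma is the core of the proof. It holds for fixed $\eps$ and does not involve time.

\begin{lemma}[Weighted drag estimate]\label{lem:key}
For all $\vpsi\in\Ssig$, $\vw\in\cV_\eps$ and $b\in H^1(\Omega)\cap L^\infty(\Omega)$,
\begin{multline*}
\Big|\int_\Omega2bD\vw:D(\vpsi_\eps-\vpsi)\dx-a\sum_k\bar b_k\,\M\bar{\vw}_k\cdot\bar{\vpsi}_k\Big|\\
\le C_{\vpsi}\big(\|\nabla b\|_{L^2(\omega_\eps)}+\delta_\eps\|b\|_\infty\big)\|\nabla\vw\|_{L^2(\Omega)} .
\end{multline*}
\end{lemma}
\begin{proof}
Let $\vv_k=\cT_{x_k,2\rho}(\bar{\vw}_k-\vw)$. By \eqref{eq:truncation} and \eqref{eq:SP},
\[
\|\nabla\vv_k\|_{L^2(\R^3)}\le C\|\nabla\vw\|_{L^2(B_k)} .
\]
The field $\vv_k$ is solenoidal, vanishes outside $B_k$, and equals $\bar{\vw}_k$ on $K_k$. Lemma~\ref{lem:drag}, after the substitution $x=x_k+ay$, gives
\[
\int_{B_k}2D\vv_k:D\vh_k\dx=a\,\M\bar{\vw}_k\cdot\bar{\vpsi}_k .
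\]
Furthermore, $D\vv_k=-D\vw$ in $B(x_k,2\rho)$, and $\vr_k$ vanishes outside this ball. We may therefore replace $-D\vw$ by $D\vv_k$ in the pairing with $D\vr_k$. This yields
\begin{multline}\label{eq:key}
-\int_\Omega2bD\vw:D\vr_k\dx-a\,\bar b_k\,\M\bar{\vw}_k\cdot\bar{\vpsi}_k\\
=\int_{B_k}2D\vv_k:\big[(b-\bar b_k)D\vh_k+b\,D(\vr_k-\vh_k)\big]\dx .
\end{multline}
By \eqref{eq:SP}, \eqref{eq:scaling} and \eqref{eq:close}, the $L^2(B_k)$ norm of the square bracket is at most
\[
\|b-\bar b_k\|_{L^6(B_k)}\|\nabla\vh_k\|_3+\|b\|_\infty\|\nabla(\vr_k-\vh_k)\|_2
\le C_{\vpsi}\big(\|\nabla b\|_{L^2(B_k)}+\sqrt a\,\delta_\eps\|b\|_\infty\big).
\]
Sum \eqref{eq:key} over $k$, apply the Cauchy--Schwarz inequality, and use $a\,\#\Ie\le C$.
\end{proof}

\subsection{Mixed limits and the viscous lower bound}
The sum in Lemma~\ref{lem:key} is the integral of a step function. For $z\in H^1(\Omega)$ put $\Pi_\eps z=\sum_k\bar z_k\mathbf 1_{Q_k}$. H\"older's inequality and \eqref{eq:SP} on $Q_k$ give
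\[
\|z-(z)_{Q_k}\|_{L^2(Q_k)}\le C\ell\|\nabla z\|_{L^2(Q_k)},\qquad
|\bar z_k-(z)_{Q_k}|\le C|B_k|^{-1/6}\|\nabla z\|_{L^2(Q_k)} .
\]
Since $|B_k|^{-1/6}\le C\ell^{-1}$ and $|Q_k|^{1/2}=\ell^{3/2}$, it follows that $\|z-\bar z_k\|_{L^2(Q_k)}\le C\ell^{1/2}\|\nabla z\|_{L^2(Q_k)}$. By \eqref{eq:geometry}, the $L^2$ norm of $z$ outside the cells is at most $C\ell^{1/3}\|z\|_6$. Therefore
\begin{equation}\label{eq:step}
\|\Pi_\eps z-z\|_{L^2(\Omega)}\le C\ell^{1/3}\|z\|_{H^1(\Omega)} .
\end{equation}

\begin{proposition}[Weighted critical limit]\label{prop:weighted}
Let $0\le b_\eps\le C$ and $b_\eps\to b$ in $L^2_tH^1_x$. Fix $t\in[0,T]$ and set
\[
\mathfrak a_\eps(\vw,\vz)=\int_0^t\!\!\int_\Omega2b_\eps D\vw:D\vz\dx\ds,\qquad
\mathfrak a(\vw,\vz)=\int_0^t\!\!\int_\Omega\big(2bD\vw:D\vz+b\B\vw\cdot\vz\big)\dx\ds .
\]
Let $\vw_\eps\in L^2(0,T;\cV_\eps)$ and $\vw_\eps\weak\vw$ in $L^2(0,T;\cV)$. Then, for all $\vpsi\in\Ssig$ and $\theta\in L^\infty(0,T)$,
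\begin{equation}\label{eq:mixed}
\mathfrak a_\eps(\vw_\eps,\theta\vpsi_\eps)\to\mathfrak a(\vw,\theta\vpsi).
\end{equation}
Moreover,
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0}\mathfrak a_\eps(\vw_\eps,\vw_\eps)\ge\mathfrak a(\vw,\vw).
\end{equation}
\end{proposition}
\begin{proof}
Strong convergence of $\nabla b_\eps$ and $|\omega_\eps|\to0$ imply $\|\nabla b_\eps\|_{L^2((0,T)\times\omega_\eps)}\to0$. Applying Lemma~\ref{lem:key} at almost every time and integrating, we find
\[
\mathfrak a_\eps(\vw_\eps,\theta\vpsi_\eps)
=\int_0^t\theta\int_\Omega\Big(2b_\eps D\vw_\eps:D\vpsi
+\frac a{\ell^3}(\Pi_\eps b_\eps)\,\M\Pi_\eps\vw_\eps\cdot\Pi_\eps\vpsi\Big)\dx\ds+o(1).
\]
By \eqref{eq:step}, we have $\Pi_\eps\vw_\eps\weak\vw$, $\Pi_\eps b_\eps\to b$ and $\Pi_\eps\vpsi\to\vpsi$ in $L^2(\Dt)$. The last two sequences are uniformly bounded, so their product also converges strongly in $L^2(\Dt)$. Each term of the integrand is thus the product of a weakly and a strongly convergent sequence. Since $a/\ell^3\to\beta$, this proves \eqref{eq:mixed}.

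For the lower bound, let $\vz=\sum_j\theta_j\vpsi^j$ be a finite sum with $\theta_j\in L^\infty(0,T)$ and $\vpsi^j\in\Ssig$. By Lemma~\ref{lem:corrector}, $\vz_\eps=\sum_j\theta_j\vpsi^j_\eps$ belongs to $L^2(0,T;\cV_\eps)$ and converges weakly to $\vz$. Hence \eqref{eq:mixed} applies to $\vz_\eps$ as well as to $\vw_\eps$. The form $\mathfrak a_\eps$ is symmetric and nonnegative, so
\[
\mathfrak a_\eps(\vw_\eps,\vw_\eps)\ge2\mathfrak a_\eps(\vw_\eps,\vz_\eps)-\mathfrak a_\eps(\vz_\eps,\vz_\eps)
\to2\mathfrak a(\vw,\vz)-\mathfrak a(\vz,\vz).
\]
Such sums $\vz$ are dense in $L^2(0,T;\cV)$, where $\mathfrak a$ is continuous. Letting $\vz\to\vw$ gives \eqref{eq:liminf}.
\end{proof}

\section{Velocity compactness and the coupled limit}\label{sec:limit}
We now prove Theorem~\ref{thm:main}, starting from the subsequence of Proposition~\ref{prop:phase}.

\subsection{Compactness of the velocity}
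Let $\vpsi\in\Ssig$. By Lemma~\ref{lem:corrector}, the fields $\vpsi_\eps$ are admissible in \eqref{eq:evolution}, are bounded in $H^1$, and converge to $\vpsi$ in $L^2$. By \eqref{eq:flux} and \eqref{eq:bounds}, $(\vu_\eps,\vpsi_\eps)_\Omega$ is bounded in $W^{1,4/3}(0,T)$. Lemma~\ref{lem:compact} with $X=\cH$ and $q=2$, together with \eqref{eq:bounds}, gives \eqref{eq:convu} along a subsequence. The limit $(\vu,\phi,\mu)$ therefore has the regularity required in Definition~\ref{def:weak}.

Interpolation with the $L^2_tL^6_x$ bounds shows that $\vu_\eps\to\vu$ and $\phi_\eps\to\phi$ in $L^2_tL^4_x$. Consequently,
\begin{equation}\label{eq:products}
\vu_\eps\otimes\vu_\eps\to\vu\otimes\vu,\quad \phi_\eps\vu_\eps\to\phi\vu\quad\text{in }L^1_tL^2_x,
\qquad \phi_\eps\vpsi_\eps\to\phi\vpsi\quad\text{in }L^2(\Dt).
\end{equation}

\subsection{Homogenization process}\label{subsec:process}
Fix $t\in[0,T]$ and $\vpsi\in\Ssig$, and use $\vpsi_\eps$ in the microscopic momentum identity. This field vanishes in the holes, so all integrals may be taken over $\Omega$. The left-hand side and the force term converge by \eqref{eq:convu} and \eqref{eq:data}. The convective and capillary terms converge by \eqref{eq:products}, since $\nabla\vpsi_\eps\weak\nabla\vpsi$ in $L^2(\Omega)$ and $\nabla\mu_\eps\weak\nabla\mu$ in $L^2(\Dt)$. For the viscous term, \eqref{eq:mixed} with $b_\eps=\nu(\phi_\eps)$ and $\theta=1$ gives
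\[
\int_0^t\!\!\int_\Omega2\nu(\phi_\eps)D\vu_\eps:D\vpsi_\eps\dx\ds
\to\int_0^t\!\!\int_\Omega\big(2\nu(\phi)D\vu:D\vpsi+\nu(\phi)\B\vu\cdot\vpsi\big)\dx\ds .
\]
This proves the first identity in \eqref{eq:evolution}, with $G=\Omega$ and $\mathbf R=\B$, for $\vpsi\in\Ssig$. It extends to $\cV$ by density and \eqref{eq:flux}.

In the scalar identities we use the restrictions to $\Oe$ of $\zeta\in H^1(\Omega)$ and $\eta\in L^2_tH^1_x$. The multiplier rule and Proposition~\ref{prop:phase} give, weakly in $L^2(\Dt)$,
\[
\chi_\eps m(\phi_\eps)\nabla\mu_\eps\weak m(\phi)\nabla\mu,\qquad
\chi_\eps\nabla\phi_\eps\weak\nabla\phi,\qquad
\chi_\eps(\mu_\eps-F'(\phi_\eps))\weak\mu-F'(\phi).
\]
Also $\chi_\eps(\phi_\eps(t)-\phi_\eps^0)\to\phi(t)-\phi^0$ in $L^2(\Omega)$. With \eqref{eq:products}, these limits prove the second identity in \eqref{eq:evolution} and \eqref{eq:chemical} on $\Omega$. The choice $\zeta=1$ gives conservation of mass.

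\subsection{Dissipation and pressure}
For almost every $t$, all members of the sequence satisfy \eqref{eq:energy}. Fix such a $t$. The right-hand sides converge by \eqref{eq:initial}, \eqref{eq:data} and \eqref{eq:convu}. The functions $\phi_\eps(t)$ are bounded in $H^1(\Omega)$ and converge in $L^2(\Omega)$, so they converge weakly in $H^1$ and strongly in $L^4$. By the multiplier rule and \eqref{eq:convu},
\begin{gather*}
\vu_\eps(t)\weak\vu(t),\quad \chi_\eps\nabla\phi_\eps(t)\weak\nabla\phi(t)\quad\text{in }L^2(\Omega),\qquad
\chi_\eps F(\phi_\eps(t))\to F(\phi(t))\quad\text{in }L^1(\Omega),\\
\chi_\eps\sqrt{m(\phi_\eps)}\,\nabla\mu_\eps\weak\sqrt{m(\phi)}\,\nabla\mu\quad\text{in }L^2(\Dt).
\end{gather*}
Take the lower limit on the left-hand side. Use weak lower semicontinuity of the $L^2$ norm for the energy and the chemical dissipation, and use \eqref{eq:liminf} for the viscous dissipation. The result is \eqref{eq:energy} with $G=\Omega$ and $\mathbf R=\B$.

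It remains to construct the pressure. By \eqref{eq:flux}, the functional $\cL$ of the limit belongs to $L^{4/3}(0,T;\W')$. Hence
\[
\mathcal G(t)=\vu^0-\vu(t)+\int_0^t\cL\ds
\]
is bounded and weakly continuous in $\W'$. It vanishes on $\cV$ by \eqref{eq:evolution}. Define $P(t)\in L^2_0(\Omega)$ by
\[
(P(t),g)_\Omega=-\langle\mathcal G(t),\mathfrak B_\Omega g\rangle\qquad\text{for all }g\in L^2_0(\Omega).
\]
Then $P$ is bounded and weakly continuous, so $P\in L^\infty(0,T;L^2_0(\Omega))$. For $\vz\in\W$ we have $\vz-\mathfrak B_\Omega\Div\vz\in\cV$, and therefore $\langle\mathcal G(t),\vz\rangle=-(P(t),\Div\vz)_\Omega$. Thus $\mathcal G=\nabla P$. Differentiating in time in the sense of distributions gives $\partial_t\vu+\nabla\partial_tP=\cL$, which is the first equation of \eqref{eq:limit}. Theorem~\ref{thm:main} is proved.\qed

\section{The vanishing-capillarity limit}\label{sec:vanishing}
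To prove Theorem~\ref{thm:vanishing}, divide the momentum identity by $\sqrt{\lambda_\eps}$ and the energy inequality by $\lambda_\eps$. The triple $(\vv_\eps,\phi_\eps,\mu_\eps)$ then satisfies Definition~\ref{def:weak} with $\lambda=1$ and force $\vg_\eps$, except that the terms $\vv_\eps\otimes\vv_\eps$, $\phi_\eps\nabla\mu_\eps$ and $\phi_\eps\vv_\eps$ in \eqref{eq:LJ} carry the factor $\sqrt{\lambda_\eps}$. This factor is bounded, so \eqref{eq:flux} remains valid and Sections~\ref{sec:phase} and~\ref{sec:limit} apply. The integrals of these three terms converge without the factor, as shown in Section~\ref{subsec:process}, and hence tend to zero with it.

The limit functional $\cL$ has no convective part, so $\partial_t\vv\in L^2(0,T;\cV')$. Together with $\vv\in L^2(0,T;\cV)$, this implies $\vv\in C([0,T];\cH)$ by \cite[Chapter~III, Lemma~1.2]{Temam}. Finally, \eqref{eq:bounds} for $\vv_\eps$ shows that $\vu_\eps=\sqrt{\lambda_\eps}\,\vv_\eps\to0$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$.\qed

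\end{document}
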